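\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\oa}{\mathsf a}
\newcommand{\od}{\mathsf d}
\newcommand{\oE}{\mathsf e}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{A finite matrix ansatz for the multi-species ASEP\\ with permeable integrable boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stationary state of the open multi-species ASEP is given by a finite matrix ansatz for every pair of the integrable boundaries of Crampe, Finn, Ragoucy and Vanicat for which this state is unique. For $N$ species the quadratic algebra has at most $11N$ generators, whatever the length of the lattice. For fixed $N$, stationary probabilities and correlation functions can therefore be computed in a number of operations polynomial in the length.

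For their irreducible models with $N$ odd, we also obtain the normalisation, the density profiles and the currents of all species explicitly.
\end{abstract}

\section{Introduction}

The open asymmetric simple exclusion process (ASEP) is one of the few systems far from equilibrium whose stationary state is known exactly. Derrida, Evans, Hakim and Pasquier \cite{DEHP} wrote its weights as matrix elements of words in a quadratic algebra with two generators. Much of what is known about the model rests on this matrix ansatz.

The ansatz was connected with integrability in \cite{SW,CRV}. The $R$-matrix defines a Zamolodchikov--Faddeev algebra, and the $K$-matrices define Ghoshal--Zamolodchikov relations for two boundary vectors. This algebra has infinitely many generators, the modes of a spectral parameter. In that form it only restates the problem, as does the general construction of \cite{KS}, which takes the stationary states as input. The ansatz becomes a solution when all but finitely many modes can be set to zero without forcing the weights to vanish. So far this has been checked model by model.

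Crampe, Finn, Ragoucy and Vanicat \cite{CFRV} found integrable boundaries for any number of species, and conjectured that the resulting stationary states admit such an ansatz. The two-species case is understood \cite{Uchiyama,CMRV,CEMRV,Cantini}. When both boundaries are of Hecke type and pair the species in the same way, the number of particles in each pair is conserved, and the weights are described by Koornwinder polynomials \cite{CGGW,CMW}. The new feature of \cite{CFRV} is the existence of permeable boundaries, which conserve nothing and lie outside that theory. One class of this kind was solved in \cite{FRV}, where the other classes were left as an open problem.

We prove the conjecture for all permeable pairs of boundaries. No mode beyond the fifth is ever needed, for any number of species, any length and any positive rates. We do not guess a representation. Instead we count solutions. After an auxiliary species is added, the count becomes an Euler characteristic which can be evaluated in a commutative limit. We then show that the auxiliary species does not occur in any solution.

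Section 2 recalls the model and diagonalises its boundary equations. Section 3 states the results, including explicit formulas for a family of irreducible models proposed in \cite{CFRV}. The proofs are completed in section 4.

\section{Multi-species ASEP with integrable boundaries}

\subsection{Presentation of the model}

Each of $L$ sites carries a species $\tau\in\{1,\dots,N\}$, holes being counted as a species. For $i<j$, neighbours $(j,i)$ are exchanged at rate $1$ and neighbours $(i,j)$ at rate $q$. We assume $q>0$ and $q\ne1$. With $\fm$ the corresponding two-site generator, the Markov matrix is
\[
M=B_1+\sum_{i=1}^{L-1}\fm_{i,i+1}+\overline B_L .
\]

\paragraph{The left boundary.} It depends on two rates $\alpha,\gamma>0$ and on labels $s_1\le s_2<f_2\le f_1$ with $s_2-s_1=f_1-f_2$. Put
\[
a=\frac\gamma\alpha,\qquad c=\frac{1-q}{\alpha+\gamma}-1 .
\]
We assume that all the rates of \cite{CFRV} are positive, which means $a>0$ and $c<0$. Note that $c\neq-1$.

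Let $G(x)$ be the matrix whose columns sum to zero and whose off-diagonal entries are the following weights.
\begin{itemize}
\item \textbf{Pairs} $(s,f)$ with $s_1\le s\le s_2$ and $s+f=s_1+f_1$: $s\to f$ has weight $1$ and $f\to s$ has weight $-ac$.
\item \textbf{Very slow species} $\tau<s_1$: $\tau\to s_1$ has weight $ax$ and $\tau\to f_1$ has weight $1$.
\item \textbf{Very fast species} $\tau>f_1$: $\tau\to s_1$ has weight $-ac$ and $\tau\to f_1$ has weight $-c/x$.
\item \textbf{Intermediate species} $s_2<\tau<f_2$: either all are inert, or all decay, with weight $-ac$ for $\tau\to s_2$ and weight $1$ for $\tau\to f_2$.
\end{itemize}
The boundaries of \cite{CFRV} are the matrices $B=\alpha G(1)$. A species is called \emph{absorbed} if it is very slow, very fast, or intermediate and decaying.

\paragraph{The right boundary.} It is the mirror image of a left boundary with its own labels and with parameters $(\beta,\delta,b,d)$ in place of $(\alpha,\gamma,a,c)$. The mirror reverses the order of the sites and of the species, and inverts the spectral parameters.

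\paragraph{Permeable boundaries.} Draw an arrow $\tau\to\tau'$ when $B$ or $\overline B$ allows this transition. We call $(B,\overline B)$ \emph{permeable} if this graph has exactly one closed communicating class. Every particle can be brought to either end of the lattice. Permeability is therefore equivalent to uniqueness of the stationary state, for one $L$ or for all $L$.

The stationary state contains only species of the closed class. \emph{From now on we delete the other species}, and we keep the notation $N,B,\overline B$ for what remains. Everything in the next subsection survives this restriction.

\subsection{Integrable approach to the stationary state}

Set
\[
\check R(z)=1+\frac{z-1}{qz-1}\,\fm,\qquad K(x)=1+\frac{1-x^2}{(1+ax)(1+cx)}\,G(x),
\]
and let $\overline K(x)$ be the mirror image of the right-hand $K$-matrix. We use the following results of \cite{CFRV}. The matrix $\check R$ satisfies the braided Yang--Baxter equation. The matrix $K$ satisfies the reflection equation
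\[
\check R(x/x')K_1(x)\check R(xx')K_1(x')=K_1(x')\check R(xx')K_1(x)\check R(x/x'),
\]
and $\overline K$ satisfies its mirror image. Moreover $\check R(z)\check R(1/z)=1$, $K(x)K(1/x)=1$, and
\[
\fm=(q-1)\check R'(1),\qquad B=\tfrac{q-1}2K'(1),\qquad \overline B=-\tfrac{q-1}2\overline K'(1).
\]
An essential point for us is that $K$ does not depend on $q$ once $a$ and $c$ are fixed.

A \emph{solution} is a vector $\Psi(x_1,\dots,x_L)\in(\CC^N)^{\otimes L}$ such that
\begin{align}
\Psi(\dots,x_{i+1},x_i,\dots)&=\check R_{i,i+1}(x_i/x_{i+1})\,\Psi(x),\label{E}\\
\Psi(x)&=K_1(x_1)\,\Psi(1/x_1,x_2,\dots,x_L),\label{Lft}\\
\Psi(x)&=\overline K_L(x_L)\,\Psi(x_1,\dots,x_{L-1},1/x_L).\label{Rgt}
\end{align}
Its \emph{normalisation} $Z$ is the sum of its components. The \emph{degree} of a Laurent polynomial is the largest absolute value of an exponent of one variable. We write $\one=(1,\dots,1)$, $y=x+1/x$ and $y_i=x_i+1/x_i$.

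The boundary equation is easy to diagonalise. For a pair $(s,f)$, let $A_s^*=A_s$ and $A_f^*=A_f$, with the following exceptions. Add all very slow components to $A^*_{s_1}$, all very fast components to $A^*_{f_1}$, and all decaying intermediate components to $A^*_{s_2}$.

\begin{lemma}\label{forms}
The equation $A(x)=K(x)A(1/x)$ holds if and only if $\phi(x)/g(x)$ is invariant under $x\to1/x$ for each of the following $N$ linear forms:
\[
\begin{array}{l|l|l}
\phi & g(x)&\lambda(x)\\ \hline
A_s^*+A_f^*,\ \text{and } A_\tau \text{ for $\tau$ inert} & 1&0\\
A_s^*+acA_f^*,\ \text{and } A_\tau \text{ for $\tau$ intermediate and decaying} & (x+a)(x+c)/x&ac-1\\
A_\tau \text{ for $\tau$ very slow} & x+c&-1-ax\\
A_\tau \text{ for $\tau$ very fast} & 1+c/x&ac+c/x
\end{array}
\]
Its Laurent polynomial solutions of degree at most $\nu$ form a space of dimension $N(\nu+1)-\rank B$.
\end{lemma}

\begin{proof}
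The forms are independent. Each is a left eigenvector of $G(x)$ with eigenvalue $\lambda(x)$, and hence of $K(x)$ with eigenvalue $g(x)/g(1/x)$.

Suppose that $\phi$ is a Laurent polynomial. Then $\phi/g$ has at most simple poles at $-a$ and $-c$. The poles of an invariant function are stable under inversion, and have even order at $\pm1$. Since $a>0>c\ne-1$, there is no pole, and $\phi/g$ is a polynomial in $y$. A form with $g=1$ thus contributes $\nu+1$ dimensions, and each of the $\rank B$ other forms contributes $\nu$.
\end{proof}

In particular, $\rank B$ is the number of pairs plus the number of absorbed species.

\section{Matrix ansatz for permeable boundaries}

\subsection{Presentation of the algebra}

Let $\cA_n$ be the graded algebra generated by the coefficients of
\[
A_\tau(x)=\sum_{k=-n}^{n}A_{\tau,k}\,x^k,\qquad 1\le\tau\le N,
\]
subject to the following quadratic relations, in which $i<j$:
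\begin{equation}\label{ZF}
\begin{aligned}
A_\tau(x)A_\tau(x')&=A_\tau(x')A_\tau(x),\\
A_i(x)A_j(x')+A_j(x)A_i(x')&=A_i(x')A_j(x)+A_j(x')A_i(x),\\
(x'-qx)\big(A_i(x')A_j(x)-A_i(x)A_j(x')\big)&=(x'-x)\big(A_j(x)A_i(x')-qA_i(x)A_j(x')\big).
\end{aligned}
\end{equation}
These are the components of \eqref{E}. The boundary relations are
\begin{equation}\label{GZ}
\langle W|A(x)=K(x)\langle W|A(1/x),\qquad A(x)|V\rangle=\overline K(x)A(1/x)|V\rangle .
\end{equation}
They are finitely many linear relations on the generators, which can be read off from lemma \ref{forms} and its mirror image.

\begin{theorem}\label{main}
Let $(B,\overline B)$ be permeable, and put
\begin{equation}\label{defn}
n=\rank B+\rank\overline B-N+1 .
\end{equation}
Then $0\le n\le5$. There are a representation of $\cA_n$ and vectors $\langle W|$, $|V\rangle$ obeying \eqref{GZ} such that, for every $L$, the stationary probabilities are
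\begin{equation}\label{MPA}
P(\tau_1,\dots,\tau_L)=\frac{\langle W|A_{\tau_1}(1)\cdots A_{\tau_L}(1)|V\rangle}{\langle W|C^L|V\rangle},\qquad C=\sum_\tau A_\tau(1),
\end{equation}
with a non-zero denominator. The relations \eqref{ZF} and \eqref{GZ} determine the ratio \eqref{MPA}. For fixed $N$, it can be evaluated in a number of arithmetic operations polynomial in $L$.
\end{theorem}

There are no exceptional rates. The relations are homogeneous, so each length is normalised separately. The theorem rests on the following bound, which is proved in section 4.

\begin{proposition}\label{degree}
For every $L$ there is a Laurent polynomial solution of \eqref{E}--\eqref{Rgt} of degree at most $n$ with $Z(\one)\neq0$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{main}]
\emph{The bound on $n$.} The matrix $B+\overline B$ has rank $N-1$, so $n\ge0$.

Join two species when they form a pair at one of the boundaries. Each species has at most one partner on each side, so the components of this graph are cycles or paths. A cycle contains no absorbed species. It is therefore closed under all transitions and contains every species, in which case $n=1$.

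Otherwise there are $p$ paths and $N-p$ pairs. Absorption occurs only at the $2p$ ends of the paths, so $n\le p+1$. If $p\ge2$, each path must receive an arrow from another path. Such arrows end only on the pairs $(s_1,f_1)$ and $(s_2,f_2)$ of the two boundaries. Hence $p\le4$.

\emph{The representation.} Let $I$ and $\overline I$ be the spans of the linear combinations of generators that \eqref{GZ} requires to annihilate $\langle W|$ and $|V\rangle$. Take the right module $\cF=\cA_n/I\cA_n=\bigoplus_k\cF_k$, and let $\langle W|$ be the class of $1$.

By construction, linear forms on $\cF_L$ that vanish on $\cF_{L-1}\overline I$ correspond exactly to solutions of degree at most $n$, through
\[
\Psi_{\tau_1\dots\tau_L}(x)=\langle W|A_{\tau_1}(x_1)\cdots A_{\tau_L}(x_L)|V\rangle .
\]
Choose for each $L$ the form given by proposition \ref{degree}, and let $|V\rangle$ be their sum. Lemma \ref{rational} below shows that every solution satisfies $\Psi(\one)=Z(\one)P$. This gives \eqref{MPA}, and shows that the ratio does not depend on the choice of $|V\rangle$.

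\emph{The cost.} By \eqref{E}, a vector obeying the bulk equations is determined by its components with $\tau_1\le\dots\le\tau_k$. These components are symmetric in the variables carrying equal species. Hence
\[
\dim\cF_k\le\binom{k+D-1}{k},\qquad D=N(2n+1)\le 11N .
\]
The space $\cF_k$ is the quotient of $\cF_{k-1}\otimes\CC^D$ by the relations \eqref{ZF} applied to $\cF_{k-2}$. So the matrices of the generators, and then $|V\rangle$, are found by Gaussian elimination in polynomial dimension. Formula \eqref{MPA} is a product of $L$ such matrices.
\end{proof}

The same product computes the expectation of $\prod_iF_i(\tau_i)$ for any functions $F_i$, and so any correlation function.

\subsection{Examples}

\paragraph{One kind of particle.} For $N=2$ we have $n=1$. The algebra of \cite{DEHP} is the quotient given by $A_1=x+\oE$ and $A_2=1/x+\od$, where
\begin{equation}\label{osc}
\od\oE-q\,\oE\od=1-q .
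\end{equation}

\paragraph{The irreducible models of \cite{CFRV}.} In section 3.4 of that paper, boundaries are given for each $N$ under which every species can turn into every other. Formula \eqref{defn} gives $n=2$ for the family with $N$ odd and $n=3$ for the family with $N$ even. The number of modes thus stays fixed as species are added.

\subsection{Exact currents for the irreducible models with $N$ odd}

Let $N=2m-1$ with $m\ge3$. On the left, species $1$ is very slow and the pairs are $(\tau,N+2-\tau)$. On the right, species $N$ is very fast and the pairs are $(\tau,N-\tau)$. The mirror symmetry preserves this model and exchanges $(a,c)$ with $(b,d)$.

Take $\oE,\od$ as in \eqref{osc} and put $\oa=1-\oE\od$. Take also $u_2,\dots,u_{m-1}$, commuting with $\oE$ and $\od$, with $u_ju_i=q\,u_iu_j$ for $i<j$. We define a linear form $\langle\,\cdot\,\rangle$ on this algebra as the product of two forms.

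On the oscillator, it is $\langle w|\cdot|v\rangle$, where
\begin{equation}\label{wv}
\langle w|(\oE+ac\,\od)=(a+c)\langle w|,\qquad \od|v\rangle=d|v\rangle,\qquad\langle w|v\rangle=1 .
\end{equation}
These conditions define $\langle w|$ on $\CC[\oE]|v\rangle$, because $\oE+ac\,\od$ raises the degree by exactly one.

For the $u_i$, list the indices in the order $m-1,\,2,\,m-2,\,3,\dots$ and call them $p_0,p_1,\dots,p_{m-3}$. Put $t_j=-ac$ for $j$ odd and $t_j=-bd$ for $j$ even. Consider a word with $k$ letters and $\mathrm{inv}$ inversions, and let $\mu_j$ be the number of its letters that lie in $\{p_j,p_{j+1},\dots\}$. Then
\begin{equation}\label{mallows}
\langle u_{i_1}\cdots u_{i_k}\rangle=b^k\,q^{\mathrm{inv}}\prod_{j=1}^{m-3}t_j^{\mu_j}q^{\mu_j(\mu_j-1)/2}.
\end{equation}
With $u=\sum_iu_i$, this gives a sum of Andrews--Gordon type,
\[
\langle u^k\rangle=b^k\sum_{k=\mu_0\ge\mu_1\ge\dots\ge\mu_{m-3}\ge0}\ \prod_{j=1}^{m-3}\binom{\mu_{j-1}}{\mu_j}_{\!q}\,t_j^{\mu_j}q^{\mu_j(\mu_j-1)/2}.
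\]
Finally put
\[
X_1(x)=x+\oE,\qquad X_i(x)=\oa u_i\quad(1<i<m),\qquad X_m(x)=1/x+\od,
\]
\[
z_L(y)=\Big\langle\prod_{i=1}^L(y_i+\oE+\od+\oa u)\Big\rangle .
\]
A bar denotes the exchange of $(a,c)$ with $(b,d)$, and $z_L$ without an argument means $z_L(2,\dots,2)$.

\begin{theorem}\label{explicit}
For these models the following statements hold.
\begin{enumerate}
\item In the stationary state, $(\lceil\tau_1/2\rceil,\dots,\lceil\tau_L/2\rceil)$ equals $(i_1,\dots,i_L)$ with probability $\langle X_{i_1}(1)\cdots X_{i_L}(1)\rangle/z_L$. The law of $(\lfloor\tau_1/2\rfloor+1,\dots,\lfloor\tau_L/2\rfloor+1)$ is the mirror image of this one. Together they give the density profile of every species.
\item For $L\ge2$, put $J=(1-q)z_{L-1}/z_L$. The stationary currents to the right are
\[
j_1=-\overline J,\qquad j_\tau=(-1)^{\tau+1}(J-\overline J)\quad(1<\tau<N),\qquad j_N=J .
\]
\item There is a Laurent polynomial solution of degree $2$ whose normalisation is
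\[
Z=z_L(y)\,\overline z_L(y).
\]
For generic rates, no non-zero solution has smaller degree.
\end{enumerate}
\end{theorem}

\section{Algebraic construction of the stationary state}

In this section $a,b,c,d$ are fixed, and $q$ is either its given value or an indeterminate.

\subsection{Rational solutions}

For $0<i<L$, let $w_i$ exchange $x_i$ and $x_{i+1}$. Let $w_0$ invert $x_1$ and let $w_L$ invert $x_L$. The solutions are the vectors fixed by
\[
\sigma_0=K_1(x_1)w_0,\qquad\sigma_i=\check R_{i,i+1}(x_{i+1}/x_i)w_i,\qquad\sigma_L=\overline K_L(x_L)w_L .
\]
By the Yang--Baxter, reflection and unitarity relations, these operators generate an action of the affine Weyl group $\mathbb Z^L\rtimes\mathcal W$. Here $\mathcal W$ is the group of signed permutations.

Let $\Lambda$ be the ring of $\mathcal W$-invariant Laurent polynomials. It is the polynomial ring in the elementary symmetric functions of the $y_i$. The Laurent polynomial solutions form a $\Lambda$-module, and their normalisations lie in $\Lambda$.

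\begin{lemma}\label{rational}
There is a non-zero Laurent polynomial solution, both for indeterminate $q$ and for its given value. For the given value, every rational solution equals $Z(x)P(x)$. Here $P(x)$ is a fixed rational vector, regular at $\one$, and $P(\one)$ is the stationary state.
\end{lemma}

\begin{proof}
The translations act linearly over the field of rational functions. They commute, and they all fix the covector that sums the components. Their common fixed space is therefore non-zero. The group $\mathcal W$ acts semilinearly on this space, so by Galois descent it contains a non-zero invariant vector. Multiplying by an invariant common denominator gives a Laurent polynomial solution.

Every solution is fixed by
\[
S=K_1(x_1)\,\check R_{12}(x_1x_2)\cdots\check R_{L-1,L}(x_1x_L)\,\overline K_L(1/x_1)\,\check R_{L-1,L}(x_1/x_L)\cdots\check R_{12}(x_1/x_2).
\]
Unitarity gives $S=1$ on the hyperplane $x_1=1$. So $H=\frac{q-1}{2}(S-1)/(x_1-1)$ is regular at $\one$, and differentiation gives $H(\one)=M$.

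The kernel of $M$ is spanned by the stationary state. Hence $N^L-1$ suitable rows of $H$, together with the summing covector, form a matrix that is invertible at $\one$. A solution $\Psi$ satisfies $H\Psi=0$ and has sum $Z$. Inverting this matrix gives the claim.
\end{proof}

\begin{lemma}\label{generator}
Suppose that the module of Laurent polynomial solutions has rank one over $\Lambda$. Then it has a single generator $\Psi_0$. If $\Psi_0$ has degree $n_0$, the solutions of degree at most $\nu\geq n_0$ form a space of dimension $\binom{\nu-n_0+L}{L}$. For the given value of $q$, the rank is one and the normalisation of $\Psi_0$ does not vanish at $\one$.
\end{lemma}

\begin{proof}
Divide a solution by non-constant elements of $\Lambda$ for as long as it remains a Laurent polynomial, and call the result $\Psi_0$. The Laurent ring is a finite extension of $\Lambda$, so coprime elements of $\Lambda$ remain coprime in it. If $(f/g)\Psi_0$ is a Laurent polynomial with $f,g\in\Lambda$ coprime, then $g$ divides $\Psi_0$ and is constant. Thus $\Psi_0$ is a generator.

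If $f\in\Lambda$ has degree $k$ in each $y_i$, then $f\Psi_0$ has degree $k+n_0$. This gives the dimension.

For the given $q$, lemma \ref{rational} shows that the rank is one and that $\Psi_0=Z_0P$. Suppose that an irreducible factor $f\in\Lambda$ of $Z_0$ vanishes at $\one$. The group $\mathcal W$ fixes $\one$ and permutes the components of $\{f=0\}$ transitively, so all of them pass through $\one$. The vector $P$ is regular there, so it has no pole along any of them. Then $\Psi_0/f=(Z_0/f)P$ is a Laurent polynomial, which is a contradiction.
\end{proof}

\subsection{Hecke algebra and a single boundary}

Fix $\nu\ge1$. Let $U$ be the space of vectors $A(x)$ of degree at most $\nu$, and let $U_K\subset U$ be the space of lemma \ref{forms}. Let $U'\subset U$ be defined by two conditions: very slow components have no term $x^{-\nu}$, and very fast components have no term $x^\nu$. Lemma \ref{forms} shows that $U_K\subset U'$.

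We identify $U^{\otimes k}$ with a space of vectors depending on $x_1,\dots,x_k$. We work over the ring $\cO$ of rational functions of $q$ that are regular at $q=1$.

\begin{lemma}\label{flat}
The vectors of $U^{\otimes k}$ fixed by $\sigma_1,\dots,\sigma_{k-1}$ form a free direct summand over $\cO$. At $q=1$ it reduces to the symmetric tensors $\Sym^kU$. The vectors of $U'^{\otimes k}$ fixed by $\sigma_0,\dots,\sigma_{k-1}$ also form a free direct summand, which reduces to $\Sym^kU_K$.
\end{lemma}

\begin{proof}
Put
\[
c_0=\frac{(1+ax_1)(1+cx_1)}{1-x_1^2},\qquad c_i=\frac{x_i-qx_{i+1}}{x_i-x_{i+1}},\qquad \Delta_i=c_i(\sigma_i-1).
\]
Then
\[
\Delta_0=c_0(w_0-1)+G_1(x_1)w_0,\qquad \Delta_i=c_i(w_i-1)+\fm_{i,i+1}w_i ,
\]
so these operators preserve Laurent polynomials.

Noumi's operators $-ac+c_0(w_0-1)$ and $q+c_i(w_i-1)$ satisfy the relations of the Hecke algebra of type $B$ with parameters $-ac$ and $q$ \cite{Noumi,Sahi}. These relations are identities in the skew group algebra of the Weyl group over the rational functions. They therefore also hold for $T_0=-ac+\Delta_0$ and $T_i=q+\Delta_i$.

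We check that the spaces are stable. When one variable tends to $0$ or $\infty$, the factors $c_i$ and $\check R$ stay finite. So $\Delta_i$ preserves $U^{\otimes k}$ for $i\ge1$. The limits of $\check R$ are $1+\fm$ and $1+\fm/q$. Under these limits, the species attached to a variable tending to $0$ can only increase, and the species attached to a variable tending to $\infty$ can only decrease. Hence $\Delta_i$ also preserves $U'^{\otimes k}$.

Now let $A\in U'$. The terms $x^{\pm(\nu+1)}$ of $\Delta_0A$ involve only the excluded coefficients, and so they vanish. We have $c_0(0)=1$ and $c_0(\infty)=-ac$. For $\tau$ very slow, the coefficient of $x^{-\nu}$ in $(\Delta_0A)_\tau$ is therefore $-A_{\tau,-\nu}=0$. For $\tau$ very fast, the coefficient of $x^\nu$ is $acA_{\tau,\nu}=0$. Thus $\Delta_0$ preserves $U'$.

The fixed vectors are the image of the Hecke symmetriser. This is an idempotent defined over $\cO$, since its denominator
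\[
\prod_{j=0}^{k-1}(1-ac\,q^j)(1+q+\dots+q^j)
\]
does not vanish at $q=1$. In type $A$ the first factors are omitted. The image of an idempotent is a free direct summand and commutes with specialisation. At $q=1$, the operator $\sigma_i$ with $i\geq1$ is the transposition of two tensor factors. This gives the stated reductions.
\end{proof}

\subsection{An auxiliary species}

Both boundaries require the sum of the components to be invariant under inversion. Because of this repetition, a direct count of equations and unknowns cannot produce a solution. We remove the repetition by adding a species $0$, slower than all the others.

\paragraph{On the left,} we use
\[
\widehat K(x)=\frac{x+c}{1/x+c}\oplus K(x).
\]
It satisfies the reflection equation. To see this, start from the solution of \cite{CFRV} with one more very slow species. Conjugate it by a constant diagonal matrix so that the transitions out of species $0$ are multiplied by $\varepsilon$. This preserves the reflection equation, and $\widehat K$ is the limit $\varepsilon\to0$.

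Lemma \ref{flat} and its proof apply to $\widehat K$, with $0$ counted as very slow. By lemma \ref{forms}, $\dim U_{\widehat K}=\dim U_K+\nu$.

\paragraph{On the right,} we do not distinguish species $0$ from species $1$. Let $\pi:\CC^{N+1}\to\CC^N$ merge these two species. Then $\pi\otimes\pi$ intertwines the two $\check R$-matrices.

A \emph{relaxed solution} is a Laurent polynomial vector $\widehat\Psi$ on $N+1$ species with three properties. It satisfies \eqref{E}. It satisfies \eqref{Lft} with $\widehat K$. It satisfies \eqref{Rgt} after $\pi$ is applied at site $L$. Relaxed solutions form a $\Lambda$-module which contains the ordinary Laurent polynomial solutions.

\begin{lemma}\label{onesite}
Consider the map $U_{\widehat K}\oplus U_{\overline K}\to U$ given by $(\widehat A,A)\mapsto\pi\widehat A-A$. Let $\kappa$ and $\ell$ be the dimensions of its kernel and cokernel. Then
\[
\kappa-\ell=\nu+1-n,\qquad\kappa\le\nu+1,\qquad\ell\le n .
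\]
\end{lemma}

\begin{proof}
By lemma \ref{forms},
\[
\kappa-\ell=2N(\nu+1)-\rank B-\rank\overline B+\nu-N(2\nu+1)=\nu+1-n .
\]
Take an element of the kernel. The left condition makes $\sum_{\tau\ge1}\widehat A_\tau$ invariant under inversion, and the right condition makes $\sum_{\tau\ge0}\widehat A_\tau$ invariant. So both $\widehat A_0$ and $\widehat A_0/(x+c)$ are invariant, which forces $\widehat A_0=0$.

Thus $A$ is a solution for $L=1$. By lemma \ref{rational} it is determined by its normalisation, which is a polynomial in $y$ of degree at most $\nu$. This gives $\kappa\le\nu+1$, and then $\ell\le n$.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of proposition \ref{degree}]
Lemma \ref{flat} and its mirror image provide three families of free $\cO$-modules on $k$ sites:
\begin{itemize}
\item $\cS_k$, for the bulk equations with $N$ species;
\item $\cL_k$, for the bulk equations and $\widehat K$, with $N+1$ species;
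\item $\cR_k$, for the bulk equations and $\overline K$, with $N$ species.
\end{itemize}
For $k=0$ each of them is $\cO$. Forgetting the equation on one bond gives maps
\[
\cS_{k+l}\to\cS_k\otimes\cS_l,\qquad\cR_{k+l}\to\cS_k\otimes\cR_l,\qquad\cL_{k+l}\to\cL_k\otimes\cS_l .
\]
In the last map we also apply $\pi$ to the last $l$ sites. These maps make $\cS$ a coalgebra, and $\cL$ and $\cR$ comodules over it.

Form their cobar complex in degree $L$:
\[
\mathcal C^r=\bigoplus\ \cL_{k_0}\otimes\cS_{k_1}\otimes\dots\otimes\cS_{k_r}\otimes\cR_{k_{r+1}} .
\]
The sum is over $k_0+\dots+k_{r+1}=L$ with $k_1,\dots,k_r\ge1$. The differential is the alternating sum of the ways of cutting off one more block. This is a finite complex of free $\cO$-modules of finite rank. Let $h^r$ be the dimension of its $r$th cohomology over $\CC(q)$.

\emph{Step 1: the meaning of $h^0$.} A $0$-cocycle is a vector $\widehat\Psi\in\cL_L$ that lies in $\cL_k\otimes\cR_{L-k}$, for every $k$, once $\pi$ is applied to its last $L-k$ sites. Every $0$-cocycle is a relaxed solution of degree at most $\nu$. Conversely, every relaxed solution of degree at most $\nu-1$ is a $0$-cocycle.

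\emph{Step 2: the complex at $q=1$.} By lemma \ref{flat}, it is dual to the degree $L$ part of the bar complex that computes
\[
\operatorname{Tor}^{\Sym U^*}\big(\Sym U_{\widehat K}^*,\ \Sym U_{\overline K}^*\big).
\]
The same groups are computed by the Koszul complex $\Sym(U^*_{\widehat K}\oplus U^*_{\overline K})\otimes\bigwedge U^*$, whose differential comes from the transpose of the map of lemma \ref{onesite}. (See \cite{Weibel} for both resolutions.) The homology of this complex is the symmetric algebra of the dual kernel, tensored with the exterior algebra of the dual cokernel. At $q=1$, the $r$th cohomology therefore has dimension
\begin{equation}\label{classical}
\binom{\ell}{r}\binom{\kappa+L-r-1}{L-r}.
\end{equation}

\emph{Step 3: generic $q$.} By semicontinuity, $h^r$ is at most \eqref{classical}. Let $\nu\to\infty$ with $L$ fixed. Lemma \ref{onesite} gives
\begin{equation}\label{upper}
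h^0\le\binom{\nu+L}{L},\qquad h^r=O(\nu^{L-r}),
\end{equation}
and $h^r=0$ for $r>L$. The Euler characteristic does not depend on $q$. By \eqref{classical}, it is the coefficient of $t^L$ in $(1-t)^{\ell-\kappa}$, which is $\binom{\nu-n+L}{L}$. The odd $h^r$ can only increase $h^0$, so
\begin{equation}\label{lower}
h^0\ge\binom{\nu-n+L}{L}-O(\nu^{L-2}).
\end{equation}
For $L=1$ there is no error term.

\emph{Step 4: species $0$ does not occur.} Suppose that two relaxed solutions over $\CC(q)$ were independent over $\Lambda$. Their multiples of degree at most $\nu-1$ would span a space of dimension $(2+o(1))\nu^L/L!$. This contradicts step 1 and \eqref{upper}. So the module of relaxed solutions has rank at most one.

By lemma \ref{rational}, this module contains a non-zero ordinary solution. Every relaxed solution is a rational multiple of that one. It therefore has no component containing species $0$, and is itself an ordinary solution.

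\emph{Step 5: the degree.} Lemma \ref{generator} now applies over $\CC(q)$. Together with step 1 and \eqref{lower}, it gives
\[
\binom{\nu-n_0+L}{L}\ge\binom{\nu-n+L}{L}-O(\nu^{L-2}).
\]
Comparing the coefficients of $\nu^{L-1}$, we find $n_0\le n$.

Rescale the generator so that its coefficients are polynomials in $q$ without a common zero, and set $q$ to its given value. The result is a non-zero solution of degree at most $n$. For this value of $q$, the generator of lemma \ref{generator} then also has degree at most $n$, and its normalisation does not vanish at $\one$.
\end{proof}

\subsection{The irreducible models with $N$ odd}

Merging species is a standard device for this model; see for instance \cite{CGGW,AR}. Here two interlaced mergings both turn out to be compatible with the boundaries. The merged model has $n=1$. Oscillator solutions for boundaries of its kind are the subject of \cite{FRV}, and we claim no novelty for the second paragraph of the proof below.

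\begin{proof}[Proof of theorem \ref{explicit}]
Merge the species by $\tau\mapsto\lceil\tau/2\rceil$. The map is monotone, so it preserves \eqref{E}. Add the forms of lemma \ref{forms} over each class. This shows that a solution is sent to a solution of the following model with $m$ species. On the left the pairs are $(i,m+1-i)$. On the right the pairs are $(i,m-i)$, and species $m$ is very fast. On each side, a species equal to its own partner is inert. The merged model is permeable, being the image of an irreducible chain.

We check that $\langle X(x_1)\otimes\dots\otimes X(x_L)\rangle$ solves the merged model.
\begin{itemize}
\item The relations \eqref{ZF} follow from \eqref{osc}, from $\od\oa=q\,\oa\od$ and $\oa\oE=q\,\oE\oa$, and from the relations of the $u_i$.
\item The conditions with $g=1$ hold, because the corresponding forms are either constant or equal to $y$ plus a constant.
\item The remaining conditions for the left pair $(1,m)$ and for the very fast species $m$ are the first two relations of \eqref{wv}.
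\item For any word $\omega$, formula \eqref{mallows} gives $\langle\omega u_{m-1}\rangle=b\langle\omega\rangle$. Also $\oa|v\rangle=(1-d\,\oE)|v\rangle$. So, at the right end, $X_m+X_{m-1}+bdX_1$ acts as $1/x+b+d+bdx$. This is the condition for the right pair $(1,m-1)$.
\item The other pairs are $\{p_{j-1},p_j\}$, on the left for $j$ odd and on the right for $j$ even. Put one of these two letters at the corresponding end of a word $\omega$. Replacing $p_{j-1}$ by $p_j$ removes $\mu_j(\omega)$ inversions and raises $\mu_j$ by one. So it multiplies \eqref{mallows} by $t_j$, which is the required condition.
\end{itemize}

This solution has normalisation $z_L(y)$, and its component $(m,\dots,m)$ is $\prod_i(1/x_i+d)$. The latter is non-zero at $\one$. Lemma \ref{rational} then gives $z_L\neq0$ and statement 1, the second law being obtained by the mirror symmetry. The two mergings give the probability that $\tau_i>k$ for even and for odd $k$ respectively, and hence all the densities.

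At $x=1$ the commutation relations give, for each $1\le l<m$,
\[
\sum_{i\le l<j}(X_jX_i-qX_iX_j)=(1-q)\sum_iX_i .
\]
So the total current of the species larger than $k$ is $J$ for $k$ even, and $\overline J$ for $k$ odd. Taking differences proves statement 2.

For statement 3, lemma \ref{rational} applied to the merged model and to its mirror image gives
\[
P_{N\dots N}(x)=\frac{\prod_i(1/x_i+d)}{z_L(y)},\qquad P_{1\dots1}(x)=\frac{\prod_i(x_i+c)}{\overline z_L(y)} .
\]
Let $Z$ be the normalisation of a non-zero Laurent polynomial solution. The first formula shows that $z_L(y)$ divides $Z\prod_i(y_i+d+1/d)$ in $\Lambda$. The second gives the mirror statement.

In terms of the elementary symmetric functions $e_k$ of the $y_i$, we have $z_L(y)=e_L+\zeta e_{L-1}+\cdots$. This is of degree one in the generators of $\Lambda$, and hence prime. Its second coefficient is
\[
\zeta=a+c+d-acd+b(1-ad)(1-cd)(1+t_1+t_1t_2+\dots+t_1\cdots t_{m-3}).
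\]
The polynomials $\zeta$ and $\overline\zeta$ have different monomials of highest degree. So for generic rates we have $\zeta\ne\overline\zeta$, $\zeta\ne d+1/d$ and $\overline\zeta\ne c+1/c$. It follows that $z_L(y)\overline z_L(y)$ divides $Z$, and the solution has degree at least $2$.

Proposition \ref{degree} provides a solution of degree at most $n=2$. Its normalisation must be a constant multiple of $z_L(y)\overline z_L(y)$. Thus $z_L(y)\overline z_L(y)P(x)$ is a Laurent polynomial of degree $2$ for generic rates. Near $x=\one$, the vector $P(x)$ depends continuously on the rates, so the statement extends to all rates.
\end{proof}

\section{Conclusion and perspectives}

For every permeable pair of the boundaries of \cite{CFRV}, integrability yields a finite matrix ansatz. The number of modes is given by the one-site formula \eqref{defn}, and it is bounded independently of the number of species.

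Two limitations should be stated. First, the vector $|V\rangle$ of theorem \ref{main} is obtained from a linear system of polynomial size, and we do not have a closed formula for it in general. The factorisation in theorem \ref{explicit} suggests that $\cA_n$ has a representation built from $n$ layers of $q$-oscillators. Second, our argument does not cover pairs of boundaries that conserve particle numbers, since the module of solutions then has higher rank. The Hecke case with matching pairs is covered by Koornwinder polynomials \cite{CGGW}, but the mixed cases are not treated here.

The proof uses little beyond the Hecke structure of the bulk and a commutative limit in which the $K$-matrices stay fixed. It may therefore apply to other open integrable processes, such as those with several particles per site.

\begin{thebibliography}{99}

\bibitem{AR} A. Ayyer and D. Roy, \textsl{The exact phase diagram for a class of open multispecies asymmetric exclusion processes}, Sci. Rep. \textbf{7} (2017) 13555.

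\bibitem{Cantini} L. Cantini, \textsl{Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials}, \texttt{arXiv:1506.00284}.

\bibitem{CGGW} L. Cantini, A. Garbali, J. de Gier and M. Wheeler, \textsl{Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries}, \texttt{arXiv:1607.00039}.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L. Williams, \textsl{Rhombic staircase tableaux and Koornwinder polynomials}, \texttt{arXiv:2312.17469}.

\bibitem{CEMRV} N. Crampe, M.R. Evans, K. Mallick, E. Ragoucy and M. Vanicat, \textsl{Matrix product solution to a 2-species TASEP with open integrable boundaries}, J. Phys. \textbf{A 49} (2016) 475001.

\bibitem{CFRV} N. Crampe, C. Finn, E. Ragoucy and M. Vanicat, \textsl{Integrable boundary conditions for multi-species ASEP}, J. Phys. \textbf{A 49} (2016) 375201.

\bibitem{CMRV} N. Crampe, K. Mallick, E. Ragoucy and M. Vanicat, \textsl{Open two-species exclusion processes with integrable boundaries}, J. Phys. \textbf{A 48} (2015) 175002.

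\bibitem{CRV} N. Crampe, E. Ragoucy and M. Vanicat, \textsl{Integrable approach to simple exclusion processes with boundaries. Review and progress}, J. Stat. Mech. (2014) P11032.

\bibitem{DEHP} B. Derrida, M.R. Evans, V. Hakim and V. Pasquier, \textsl{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. \textbf{A 26} (1993) 1493.

\bibitem{FRV} C. Finn, E. Ragoucy and M. Vanicat, \textsl{Matrix product solution to multi-species ASEP with open boundaries}, \texttt{arXiv:1712.06809}.

\bibitem{KS} K. Krebs and S. Sandow, \textsl{Matrix product eigenstates for one-dimensional stochastic models and quantum spin chains}, J. Phys. \textbf{A 30} (1997) 3165.

\bibitem{Noumi} M. Noumi, \textsl{Macdonald--Koornwinder polynomials and affine Hecke rings}, RIMS K\^oky\^uroku \textbf{919} (1995) 44.

\bibitem{Sahi} S. Sahi, \textsl{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. \textbf{150} (1999) 267.

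\bibitem{SW} T. Sasamoto and M. Wadati, \textsl{Stationary state of integrable systems in matrix product form}, J. Phys. Soc. Japan \textbf{66} (1997) 2618.

\bibitem{Uchiyama} M. Uchiyama, \textsl{Two-species asymmetric simple exclusion process with open boundaries}, Chaos, Solitons \& Fractals \textbf{35} (2008) 398.

\bibitem{Weibel} C.A. Weibel, \textsl{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
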